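\documentclass{llncs}
\usepackage{amsmath,amssymb,hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Realization of Infinite Graphs as Origami Flat Foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterize the plane graphs, with no assumption of finiteness, that are formed by the creases of a flat folding of the whole plane. Apart from one exceptional family, which we also describe, they are the graphs that obey a counting inequality and whose vertices can be listed so that each one after the first has an odd number of earlier neighbors. The answer is the same whether or not the paper may pass through itself. It follows that infinite trees and triangle-free hyperbolic tilings with even degrees greater than two can be folded from the Euclidean plane. However, foldability is not determined by finite pieces: a limit of foldable graphs can be unfoldable.
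\end{abstract}

\section{Introduction}

Which graphs can be the crease pattern of a flat-folded infinite sheet of paper, when the number of creases may be infinite too?

Eppstein~\cite{Epp} introduced two models for such questions: \emph{local} flat foldings, in which the paper may intersect itself, and \emph{global} flat foldings, in which it may not. He proved that a finite tree, with its leaves drawn as rays, is realizable exactly when its internal degrees are even and at least four. He also proved that a finite realizable graph, with a vertex added at infinity, is 2-vertex-connected and 4-edge-connected. He asked for a characterization of the realizable graphs, and whether the two models give different graphs. His models allow infinitely many vertices, but both of these theorems assume finiteness. We answer the two questions in the full generality of the models.

First, we give a construction. Call a listing $v_0,v_1,\dots$ of the vertices an \emph{odd ordering} if every vertex except $v_0$ has an odd number of earlier neighbors. For a tree, breadth-first order is an example. We show that a graph with an odd ordering can be globally folded, provided that it obeys an inequality forced by the angle sums of its faces. For infinite graphs there are three difficulties: no angle may collapse in the limit, the creases must fill the plane without accumulating, and infinitely many layers must be stacked consistently.

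Second, we prove a converse. Every local flat folding has an odd ordering, unless it stays within bounded distance of a rigid motion. The remaining graphs, which include the familiar triangle twist, have a different structure that also suffices for global folding. This completes the characterization (Theorem~\ref{thm:main}).

Third, we show that the infinite problem does not reduce to the finite one by compactness. We exhibit a graph that cannot be folded even locally, although each of its finite pieces occurs in a globally foldable finite graph.

The closest work since Eppstein's comes from the dimer model, where locally foldable patterns are called circle center embeddings or t-embeddings~\cite{KLRR,CLR}. Kenyon, Lam, Ramassamy, and Russkikh~\cite{KLRR} construct them inside quadrilaterals and for doubly periodic graphs, and Galashin~\cite{Gal} constructs them for all sufficiently nondegenerate finite weighted graphs. These results do not cover general infinite graphs, and they allow self-intersection. From this area we borrow the T-graphs of Kenyon and Sheffield~\cite{KS} and their random walks; the relation between stationary measures of these walks and t-embeddings is the subject of~\cite{BLR}. Lemma~\ref{lem:greedy} is an infinite version of directed $st$-numbering~\cite{CR,Whi}, and the regions swept in Section~\ref{sec:nec} are those of Brehm's extension theorem~\cite{Bre}. Finite graphs with odd orderings have been studied as \emph{dual-critical} graphs~\cite{KK}.

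\section{Preliminaries}

\subsection{Mathematical model of folding}

We use the models of~\cite{Epp}, and identify $\R^2$ with $\mathbb C$. A \emph{local flat folding} is a continuous map $\varphi:\R^2\to\R^2$ that is an isometry on each face of a locally finite polygonal subdivision with at least one vertex, where the isometries of adjacent faces differ by the reflection in their common edge. It is \emph{global} if it can be uniformly approximated by vertical projections of topological embeddings $\R^2\to\R^3$.

Every vertex has even degree at least four, alternate angles at a vertex add to $\pi$ (Kawasaki's theorem), and faces are convex with all angles less than $\pi$~\cite{Epp}. No face contains a line, as then all faces would be strips or halfplanes. So the creases form an object of the following kind.

\begin{definition}
A \emph{pattern} is a connected simple graph drawn in the plane without crossings, in which some edges may be \emph{rays} from a vertex to infinity. Each compact set meets finitely many edges, all degrees are even and at least four, each bounded face is bounded by a simple cycle, and each unbounded face is bounded by one simple curve going to infinity in both directions. A folding \emph{realizes} a pattern if a homeomorphism of the plane takes the pattern to its creases.
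\end{definition}

We color the faces black and white, with opposite colors across each edge. A \emph{corner} consists of two consecutive edges at a vertex, and has the color of the face between them. When the edges are directed, a corner is a \emph{side} if one of its edges is incoming and the other outgoing, and a \emph{tip} otherwise. We also call its vertex a side vertex or a tip of that face.

\subsection{Single-vertex restrictions}

A flat folding never increases distances. It preserves the distance between two points only if they lie in a common closed face, because it bends every segment that crosses a crease or passes through a vertex.

\begin{lemma}\label{lem:vertex}
Near a vertex $v$ of a local flat folding let $g(p)=\ip{\varphi(p)}{a}-\ip{p}{b}$, where $|a|=|b|>0$. Suppose that $g$ is constant on no edge at $v$, and direct these edges by increasing $g$. Then $v$ has exactly one side of each color.
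\end{lemma}

\begin{proof}
For a direction leaving $v$, let $\psi$ be its angle from $b$ and $\chi$ the angle of its image from $a$. The derivative of $g$ in this direction is
\[
|a|(\cos\chi-\cos\psi)=2|a|\sin\tfrac{\psi+\chi}{2}\,\sin\tfrac{\psi-\chi}{2}.
\]
In one turn around $v$, each of $(\psi\pm\chi)/2$ increases by $\pi$. One increases only within black corners and the other only within white corners. So each factor changes sign once, and they do so in corners of different colors.
\end{proof}

\subsection{Orderings and height functions}

Given a listing of the vertices, we direct edges from earlier to later and rays outward. A \emph{down-set} is a set of vertices that no edge enters.

\begin{lemma}\label{lem:order}
Suppose that every vertex but the first has an incoming edge, and that every vertex has an outgoing edge. Then each vertex but the first has exactly two sides, whose colors differ if and only if its in-degree is odd. The tips of a face are its first vertex and, if it is bounded, its last vertex.
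\end{lemma}

\begin{proof}
Each initial segment of the listing is connected, and every outgoing edge can be continued to infinity through later vertices. If incoming and outgoing edges alternated at $v$, a cycle through $v$ and earlier vertices would enclose an outgoing edge, which is impossible. So the incoming edges are consecutive, and the first claim follows. If a face had two local minima, we could join them both across the face and through vertices preceding the later minimum. This curve would enclose one of the two boundary edges leaving that minimum, again an impossibility.
\end{proof}

We will use the following consequence to recognize odd orderings. Mark one black corner at every vertex but the first, leaving two corners of each bounded black face unmarked, and at most one of each unbounded black face. \emph{If a listing as in Lemma~\ref{lem:order} makes every marked corner a side, then it is odd}, because the black tips use up all the unmarked corners.

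Sides and tips determine two directed graphs for each color $c$.
\begin{itemize}
\item The \emph{corner graph} $\Gamma_c$ has as its nodes the vertices and the faces of color $c$. It has an arc $v\to f$ for each side and an arc $f\to v$ for each tip. It is plane and, ignoring directions, connected.
\item The \emph{neighbor graph} $D_c$ has arcs leaving each vertex along the two edges of its side of color $c$. In an odd ordering these are a \emph{back arc}, to an earlier vertex, and a \emph{forward arc}, to a later vertex or along a ray.
\end{itemize}
A step $v\to f\to v'$ of $\Gamma_c$ can be followed in $D_c$ along the boundary of $f$.

\begin{definition}
A \emph{height function} gives each vertex a real height $y$, and the far end of each ray a height $\pm\infty$. Adjacent vertices must have different heights, and each bounded interval must contain the heights of only finitely many vertices. With edges directed upward, each vertex must have exactly one side of each color, each bounded face two tips, and each unbounded face at most one tip.

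It is a \emph{twist} if no height is zero, only finitely many edges have ends of opposite signs, and the colors can be named so that:
\begin{itemize}
\item $\Gamma_{\rm black}$ is strongly connected, and
\item in $\Gamma_{\rm white}$, every face with a tip can be reached from an unbounded face (possibly itself) and can reach a face without tips.
\end{itemize}
\end{definition}

\begin{definition}
A set $F$ of faces of one color \emph{surrounds} a vertex if it contains all the faces of that color at the vertex. A pattern obeys the \emph{counting condition} if every finite nonempty set $F$ of bounded faces of one color surrounds fewer than $\sum_{f\in F}(|f|-2)$ vertices, where $|f|$ is the number of corners of $f$.
\end{definition}

\begin{theorem}\label{thm:main}
For a finite or infinite pattern $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is realized by a local flat folding.
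\item $G$ is realized by a global flat folding.
\item $G$ obeys the counting condition and has an odd ordering, or $G$ has a twist.
\end{enumerate}
\end{theorem}

A pattern whose faces are all bounded has no twist, so for tilings only the first alternative occurs. The theorem follows from Theorems~\ref{thm:odd} and~\ref{thm:nec}, together with Theorems~\ref{thm:twist} and~\ref{thm:near} of the appendix.

\section{Realization of odd orderings}

\subsection{From flows to foldings}

Fix a height function $y$. We describe everything for black; white is symmetric. Define a random walk on $\Gamma_{\rm black}$ as follows. From a vertex $v$ it takes the unique outgoing arc, to a face $f$. If $f$ has two tips $a$ and $z$, it continues to $z$ with probability
\begin{equation}\label{eq:split}
\frac{y(v)-y(a)}{y(z)-y(a)}
\end{equation}
and otherwise to $a$. If $f$ has one tip it goes there, and if $f$ has none it stops.

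A \emph{black flow} assigns nonnegative numbers to the arcs, conserved at each vertex. Each bounded face divides the flow $m_v$ from each side vertex $v$ between its tips according to~\eqref{eq:split}. Each unbounded face with a tip sends out at least as much as it receives. Conservation at vertices and bounded faces gives the flow a \emph{potential} $t$ on the white faces: going counterclockwise around a vertex, $t$ rises by the flow at each black tip and drops by the flow at the black side. Give each edge the potential of its white face. Summation by parts shows that, given conservation, rule~\eqref{eq:split} is equivalent to
\begin{equation}\label{eq:close}
\oint t\,dy=0\quad\text{around each bounded black face.}
\end{equation}
A flow is \emph{gapped} if the values of its potential omit some interval.

The \emph{thickness} of a black face at height $h$ is $|\int t\,dy|$, taken along its boundary between its two points at that height. For a bounded face this is a concave function of $h$, vanishing at the tips, whose slope drops by $m_v$ at each side vertex $v$. A \emph{$C$-chain} is an infinite sequence of distinct faces having no vertex with $|y|\le C$, in which consecutive faces share an edge spanning that range of heights.

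\begin{lemma}\label{lem:fold}
Suppose that there are strictly positive gapped flows of both colors. Suppose also that, along every $C$-chain, the minimum thicknesses of the faces over $[-C,C]$ have infinite sum. Then $G$ is realized by a global flat folding.
\end{lemma}

\begin{proof}
Let $t$ and $s$ be the potentials of the black and white flows. Add constants so that both omit $[-2\eta,2\eta]$, for some $\eta>0$. For a black face $b$ and a white face $w$ put $\alpha_b=-s_b+i\eta$ and $\beta_w=-t_w+i\eta$. Along an edge between $b$ and $w$, prescribe the unfolded position $p$ and the folded position $\varphi$ by
\[
dp=\alpha_b\beta_w\,dy,\qquad d\varphi=\overline{\alpha_b}\,\beta_w\,dy.
\]
By~\eqref{eq:close}, both close up around every bounded face.

The argument of $\beta_w$ lies in $(0,\pi)$ and increases with $t_w$. The angle at a black corner is the change in this argument, plus $\pi$ if the corner is a side. So each black angle lies in $(0,\pi)$, and the black angles at a vertex add to $\pi$. The changes also telescope along a black face. The boundary of a bounded face therefore turns through exactly $2\pi$. The boundary of an unbounded face turns through at most $\pi$ (when it has a tip, by the flow inequality), and both of its ends have infinite length. The same holds for white. Thus all faces are convex polygons, and they glue by translations into a flat surface $\Sigma$, homeomorphic to the plane and carrying $G$.

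We claim that $\Sigma$ is complete. The functions $y$, $x=\int t\,dy$, and $x'=\int s\,dy$ extend affinely over the faces. On a black face, up to additive constants, $p=\alpha_b(i\eta y-x)$ and $x'=s_by$, and white faces are symmetric. So all three functions have uniformly bounded gradients, and on a given ball of $\Sigma$ they are bounded by some $C$. If the ball met infinitely many faces then, being connected, it would meet every face of some $C$-chain. Along a level line of $y$ in that chain, $x$ and $x'$ are monotone, and each face changes one of them by its thickness. This contradicts the bound $C$. Hence each ball meets finitely many faces. So $\Sigma$ is complete, flat, and simply connected, and $p$ is an isometry from $\Sigma$ onto the plane. Now $\varphi$ is a local flat folding that realizes $G$.

Finally, the derivative of $\varphi$ in the horizontal direction is $\overline{\alpha_b}/\alpha_b$ or $\beta_w/\overline{\beta_w}$. By the choice of $\eta$ its real part is at least $3/5$. Therefore $p\mapsto(\varphi(p),\operatorname{Im}p)$ is injective and proper. It is an embedding into $\R^3$ that projects exactly to $\varphi$.
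\end{proof}

Most of our flows will be gapped because their potentials are bounded.

\begin{lemma}\label{lem:bounded}
Fix a spanning tree of $\Gamma_{\rm black}$, and a random directed walk that traverses arcs outside the tree $K<\infty$ times in expectation. Suppose that the walk is closed, or that each of its ends is an unbounded face or an infinite path of the tree. Then its expected numbers of arc traversals are finite, and their potential varies by at most $K+1$.
\end{lemma}

\begin{proof}
Each outcome is a sum of fundamental cycles, one for each traversal outside the tree, and at most one tree path. Each summand is a simple closed curve, or extends to a simple curve going to infinity at both ends. Its potential takes two values, differing by one.
\end{proof}

\subsection{Improving the ordering}

In an infinite graph some faces can receive flow only from infinity, and we must deliver it without losing it on the way. An \emph{inward path} is an infinite simple directed path with a last node but no first. A \emph{trail} is an inward path of back arcs in $D_c$. Our walks will follow back arcs with high probability, so we need an ordering with many trails.

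\begin{lemma}\label{lem:greedy}
Let $X$ be a countable set of vertices of out-degree two in a directed graph, disjoint from a finite set $S$. A \emph{way out} is a simple directed path avoiding $S$ that is infinite within $X$ or ends by leaving $X$, possibly along a ray. Suppose that:
\begin{enumerate}
\item[(i)] each vertex of $X$ has a path through $X$ to $S$;
\item[(ii)] each has a way out, and for every finite $Z\subset X$ all but finitely many have a way out avoiding $Z$;
\item[(iii)] no finite nonempty subset of $X$ has all its leaving arcs ending at one vertex.
\end{enumerate}
Then $X$ can be listed so that each vertex has one arc to $S$ or to an earlier vertex, and one arc to a later vertex or out of $X\cup S$.
\end{lemma}

\begin{proof}
We move vertices from $X$ to $S$ one at a time, preserving the hypotheses. Call $v\in X$ \emph{ready} if it has an arc to $S$. Let $W(v)$ be the set of other vertices all of whose ways out pass through $v$; it is finite by (ii). A ready vertex with $W(v)=\emptyset$ may be moved, and its way out supplies its second arc.

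If $W(v)\neq\emptyset$, all arcs leaving it end in $S\cup\{v\}$. By (iii) it contains a ready vertex $u$, and $W(u)\subsetneq W(v)$. Repeating this, we find a vertex of $W(v)$ that may be moved, and moving it shrinks $W(v)$. So any ready vertex can be moved after finitely many steps. By (i) the same holds for any vertex, and we treat them all in turn.
\end{proof}

Fix an odd ordering and a down-set $A$. A corner at a vertex outside $A$ is \emph{split} if exactly one of its edges goes to $A$. Split sides correspond to arcs of $D_c$ entering $A$. A split tip is the last vertex of its face. Going backward from it along its other edge, we come to a split side of the same face, which we call its \emph{partner}. Distinct split tips have distinct partners.

For down-sets $A\subset B$, say that $A$ is \emph{$c$-sealed} in $B$ if only finitely many corners of color $c$ at vertices of $B\setminus A$ are split. By the use of partners, this is equivalent to $D_c$ having finitely many arcs from $B\setminus A$ to $A$. The definition does not involve directions, and is unaffected by finite changes to $A$ and $B$.

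\begin{lemma}\label{lem:wall}
Let $A$ be white-sealed in $B$. Then there is a set $A^+\subset B$, containing $A$ and its neighbors in $B$, such that $D_{\rm black}$ has finitely many arcs from $A^+$ to $B\setminus A^+$, and every inward path of $D_{\rm black}$ within $A^+$ has all but finitely many of its vertices in $A$.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of $A$ in $B\setminus A$. Each has at least two split corners. For all but finitely many of them these corners are all black, so we can choose a split black tip and map the vertex to the vertex of its partner. This map is injective and goes to earlier vertices, so it divides $N$ into finitely many chains. Only finitely many vertices of $N$ lie outside its image, and hence only finitely many split black tips were not chosen.

So, apart from a finite set, $N$ consists of finitely many infinite chains $z_1,z_2,\dots$ in which each $z_j$ has exactly two split corners, a black tip and a black side. Join each $z_j$ to $z_{j+1}$ by forward arcs along their common black face, forming a path $Q$. After discarding initial parts, these paths are disjoint and their intermediate vertices are not in $N$. Let $A^+$ be the union of $A$, $N$, and the paths. Arcs from $Q$ go along $Q$ or into $A$, which proves the first assertion.

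Suppose that an inward path in $A^+$ visits some $Q$ infinitely often. The edges between $Q$ and $A$ all lie on one side of $Q$. Draw a curve $\gamma$ beside $Q$ that crosses them in order. At $z_j$ the back arc uses the last of these edges, and no arc leads backward along $Q$. So each visit crosses $\gamma$ at some position and crosses back at a higher one, and different visits span disjoint intervals of $\gamma$.

Because the path comes from infinity, some visit $[i,j]$ is followed next by a visit $[i',j']$ with $j'<i$. The subpath from $j$ to $i'$ and the part of $\gamma$ between $i'$ and $j$ form a Jordan curve. The subpath meets $\gamma$ from the $A$ side at both ends, and $\gamma$ continues to infinity, so the $A$ side of this part of $\gamma$ faces the bounded region. Trace the inward path backward from $i$. It starts in that region and cannot cross itself. It can leave only for a visit within $(j',i)$, which returns it to the region. This confines infinitely many vertices to a bounded set, a contradiction.
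\end{proof}

\begin{lemma}\label{lem:improve}
If $G$ has an odd ordering, then it has one with the following property for both colors $c$. Every set of vertices that contains an inward path of $D_c$, and is entered by only finitely many arcs of $D_c$, contains a trail.
\end{lemma}

\begin{proof}
For each color $c$, vertex $a$, and finite vertex set $Z$, we impose a requirement: if $D_c-Z$ has an inward path ending at $a$, then it has a trail from which $a$ can be reached. This suffices, by taking $Z$ to be the tails of the entering arcs. We treat these countably many requirements in turn.

We maintain an odd ordering, a finite down-set $S$ whose incident edges will never change direction, and a finite rooted tree of down-sets whose root is the whole vertex set. Outside $S$, each child is contained in its parent and siblings are disjoint. Each member has at most one black child, which is black-sealed in it, and at most one white child, which is white-sealed in it.

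Consider a requirement with $c$ black; white is symmetric. If there is no such inward path then, by K\H{o}nig's lemma, finitely many vertices reach $a$ in $D_c-Z$. We enlarge $S$ to contain them and their neighbors, so that this stays true.

Otherwise let $B$ be a deepest member of the tree that contains all but finitely many vertices of such a path $\pi$. Let $A_b$ and $A_w$ be its black and white children, empty if absent. Obtain $A_w^+$ from Lemma~\ref{lem:wall}, applied to $A_w\cup S$ and $B\cup S$. Enlarge $S$ to contain $Z$, the vertices of $B$ with a black corner split by $A_b$, and the ends of the black arcs from $A_w^+$ to $B\setminus A_w^+$. Within $B\setminus S$ a black path can now neither enter $A_b$ nor leave $A_w^+$. By the choice of $B$ and Lemma~\ref{lem:wall}, $\pi$ meets both of these sets finitely often.

Choose a vertex $q$ of $\pi$ such that it and all preceding vertices of $\pi$ lie in $B\setminus(S\cup A_b\cup A_w^+)$. Let $S'$ be a finite down-set containing $S$ and $q$. Let $X$ be the infinite set of vertices outside $S'$ that reach $q$ within $B\setminus(S\cup A_b)$. It is disjoint from $A_w^+$, so it has no edge to $A_w$, and none of its black corners is split by $A_b$.

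Lemma~\ref{lem:greedy} applies to $X$ and $S'$ in $D_{\rm black}$. Paths to $q$ give (i), and paths of forward arcs give (ii). For (iii), use the back arc of the earliest vertex of a subset and the forward arc of its latest vertex. Now put $S'\cup A_b\cup A_w$ first, in the old order; then $X$, in the order from the lemma; then the remaining vertices, in the old order. No remaining vertex has its forward arc into $X$, because it would then lie in $B$ and hence in $X$. So every black side is still a side. The new directions are well-founded and locally finite, so each vertex has finitely many predecessors, and they come from an ordinary listing. By the remark after Lemma~\ref{lem:order}, this listing is odd.

Each edge that changed direction has both ends in $B\setminus(S'\cup A_b\cup A_w)$. Each member of the tree contains this set or is disjoint from it, and so remains a down-set. The set $A'=S'\cup A_b\cup X$ is also a down-set. It is black-sealed in $B$, because no black arc goes from $B\setminus A'$ to $X$. Insert $A'$ into the tree between $B$ and $A_b$. For each of the finitely many vertices of $X$ adjacent to $S'$, choose a path to $a$ in $D_{\rm black}-Z$. Enlarge $S$ to contain $S'$ and these paths.

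We also let $S$ eventually absorb every vertex. The directions then converge to those of an odd ordering, in which $A'$ and $A_b$ are still down-sets. Since $A_b$ splits no black corner of $X$, all black back arcs from $X$ end in $X\cup S'$. By K\H{o}nig's lemma, $X$ contains a trail ending next to $S'$. One of the chosen paths joins it to $a$.
\end{proof}

\subsection{Constructing the flows}

Fix an ordering $v_0,v_1,\dots$ from Lemma~\ref{lem:improve}. In each $\Gamma_c$, the arcs leaving vertices and the arcs from faces to their first vertices form a spanning tree directed toward $v_0$. Choose in it a \emph{route} $v_0=u_0,f_0,u_1,f_1,\dots$ that either stops at its first unbounded face or is infinite with all faces bounded. One exists by K\H{o}nig's lemma.

Each vertex and each bounded face has an even number of corners on the two routes. So we can give signs to the edges that change exactly across these corners. No such corner lies between two incoming edges, so the incoming edges at a vertex have a common sign. Put $y(v_n)=\pm H_n$ with this sign, and let each ray go to the infinity of its own sign. Here $0=H_0<H_1<\cdots$ grow so quickly that
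\begin{enumerate}
\item[(H1)] $\sum_{n\ge1}\deg(v_n)H_{n-1}/H_n\le 10^{-3}$, and
\item[(H2)] every finite product $\prod_{n\ge1}H_n^{a_n}$, with integers $|a_n|\le\deg(v_n)$ not all zero, lies outside $[1/100,100]$.
\end{enumerate}
Directing edges upward reverses exactly the negative edges, and so exchanges sides with tips exactly along the routes. Thus $y$ is a height function. From now on $\Gamma_c$ refers to $y$, while $D_c$ still refers to the ordering. The spanning tree of $\Gamma_c$ is now directed toward the far end of its route.

Each arc outside the tree goes from a bounded face to its last vertex $v_n$; call it a \emph{leak}. By~\eqref{eq:split}, a walk at that face takes it with probability at most $3H_{n-1}/H_n$. Between leaks a walk never repeats a face. So by (H1), from any start, it never leaks with probability at least $1/2$, and its expected number of leaks is at most one.

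\begin{lemma}\label{lem:flows}
If $G$ obeys the counting condition, then $y$ has a strictly positive gapped flow of each color.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{\rm black}$. A \emph{supply} is an unbounded face with a tip, or an inward path of tree arcs. Each supply gives a flow that is positive on all arcs reachable from it and whose potential varies by at most two. For a face, take the expected traversals of the walk started there, and apply Lemma~\ref{lem:bounded}. For a path, follow it from infinity to its $n$th vertex from the end, continue with the random walk, and take a subsequential limit of the expected traversals as $n\to\infty$. The limit is a flow, by Fatou's lemma at the unbounded faces, and it sends at least $1/2$ along the whole path.

If every face with a tip can be reached from a supply, we add countably many of these flows with weights $2^{-k}$. The sum has bounded potential. It is strictly positive, as every vertex is a tip of some black face.

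Otherwise let $X$ be the set of nodes that reach an unsupplied face with a tip. All faces of $X$ are bounded, and $X$ contains every black face at each of its vertices. If $X$ were finite, its faces would surround all their $\sum(|f|-2)$ side vertices, contrary to the counting condition. So $X$ is infinite and contains an inward path.

Suppose that $X$ contained only finitely many nodes of the route. Then its vertices would contain an inward path of $D_{\rm black}$. An arc of $D_{\rm black}$ can enter $X$ only from a route corner of a face of $X$, so finitely many do. Lemma~\ref{lem:improve} would give a trail in $X$, and the distant part of that trail would give a supply in $X$, a contradiction. So $X$ contains infinitely many route nodes, and hence all nodes. There is then no supply at all, every black face is bounded, and the same argument applies to each of them. Thus $\Gamma$ is strongly connected.

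In this case we use finite approximations. Call a face that meets $S_N=\{v_0,\dots,v_N\}$ \emph{closed} if all its vertices are in $S_N$, and \emph{open} otherwise. Modify the walk so that it never leaks from an open face, and stops at the one route face that has a vertex but no tip in $S_N$. By strong connectivity we can start it at an open face from which it can reach $v_0$. Scale its expected traversals so that $m_{v_0}=1$. Fixed paths to and from $v_0$ bound the value on each arc above and away from zero, for all large $N$. So a subsequence converges to a strictly positive flow. Normalize the potentials to be $0$ and $1$ on the white faces $w_0$ and $w_1$ next to the black side at $v_0$. It remains to show that each finite potential omits the interval $(2,90)$.

This potential satisfies~\eqref{eq:close} at the closed black faces. At each open black face other than the start and the stop, it is equal on the two edges leaving $S_N$; merge the corresponding unknowns. Any solution of these equations gives a signed flow obeying the balance equations of the modified walk. That flow is determined by the amount inserted at the start, because the walk stops almost surely. So the solutions with $t_{w_0}=0$ form a line. By Cramer's rule, each nonzero $t_w$ is, up to sign, a ratio of two minors of system~\eqref{eq:close}.

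Expand one minor into terms $\pm\prod_{e\in M}|\Delta y_e|$, where the edge set $M$ has one edge in each chosen row and column. By (H1), the absolute value of this term is within $0.2\%$ of $\prod H_n^{a_n}$, where $a_n$ counts the edges of $M$ with later end $v_n$. We claim that different sets $M,M'$ give different monomials. Direct each edge with black on its left. Then $1_M-1_{M'}$ sums to zero around every closed face, and these are all the bounded faces of the graph induced by $S_N$. So it is the difference along edges of a function $h$ on $S_N$. Equal monomials would give
\[
\sum_j(-1)^j\bigl(h(v)-h(v^{(j)})\bigr)=0
\]
at each $v\ne v_0$, where $v^{(j)}$ are the earlier neighbors of $v$ in rotational order. Their number is odd, so by induction $h$ is constant and $M=M'$.

By (H2), each nonzero minor is therefore within $2\%$ of its largest monomial, in absolute value. By (H2) again, $|t_w|\le1.05$ or $|t_w|\ge95$.
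\end{proof}

\begin{theorem}\label{thm:odd}
Every pattern that obeys the counting condition and has an odd ordering is realized by a global flat folding.
\end{theorem}

\begin{proof}
Only the chain hypothesis of Lemma~\ref{lem:fold} remains. In a face on neither route all edges have one sign, so only the two edges at its first vertex can cross height zero. Degrees are finite, so every $C$-chain includes infinitely many bounded route faces $f_k$. By (H1), the flow through $u_k$ is at least $m_{v_0}/2$. The face $f_k$ has $u_k$ as a side vertex, and its tips are $u_{k+1}$ and a still later vertex. For large $k$, the bend at $u_k$ alone gives it thickness at least $m_{v_0}|y(u_{k+1})|/16$ throughout $[-C,C]$. This tends to infinity.
\end{proof}

\section{Necessity}\label{sec:nec}

We find an odd ordering by sweeping the paper with regions $\{p:|\varphi(p)-b|\ge|p|\}$, as the point $b$ moves along a line.

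\begin{theorem}\label{thm:nec}
Let a local flat folding $\varphi$ realize $G$. Then $G$ obeys the counting condition. Moreover, $G$ has an odd ordering or $\varphi$ is within bounded distance of an isometry.
\end{theorem}

\begin{proof}
The angles of the faces in $F$ total $\pi\sum(|f|-2)$, and each surrounded vertex contributes $\pi$. Some vertex of these faces is not surrounded, since otherwise $G$ would be finite and have no rays. This proves the counting condition.

If no face is bounded then $G$ is a tree, and breadth-first order is odd. Otherwise put the origin inside a bounded face $f_0$, and assume that $\varphi$ is the identity there. The quantity $|p|-|\varphi(p)|$ is nondecreasing along rays from the origin and positive outside $f_0$. So it is at least some $c>0$ outside a bounded neighborhood of $f_0$ that contains no other vertices. For a unit vector $e$, and for $0<\delta<c$ and $\tau>0$, put
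\[
b_\tau=(\tau+i\delta)e,\qquad g_\tau(p)=|\varphi(p)-b_\tau|^2-|p|^2 .
\]
The function $g_\tau$ is affine on each face.

Suppose first that, for some $e$, all the sets $\{g_\tau\ge0\}$ are bounded. Take $\tau_0>0$ small, and then $\delta$ much smaller. The vertices $v$ of $f_0$ with $\ip ve\le0$ form a nonempty proper subpath of its boundary, and have $g_\tau(v)>0$ for all $\tau\ge\tau_0$. List them first, in order along the path. Every other vertex has $g_{\tau_0}(v)<0$. As $g_\tau(v)$ is a monic quadratic in $\tau$, it has exactly one root $\rho(v)>\tau_0$. By boundedness we can list these vertices by increasing $\rho$.

If $g_\tau$ vanishes along an edge, then the isometry of one of its two faces takes the origin to $b_\tau$. We exclude this by avoiding countably many values of $\delta$. For $\tau=\rho(v)$, the earlier neighbors of $v$ are then exactly those toward which $g_\tau$ increases; along rays it decreases, by boundedness. Near $v$, the function $g_\tau$ has the form in Lemma~\ref{lem:vertex}, up to a constant, with $a=2(\varphi(v)-b_\tau)$ and $b=2v$. So $v$ has an odd number of earlier neighbors.

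Otherwise, for every $e$ there are $\tau$, $\delta$, and points $p_n\to\infty$ with $g_\tau(p_n)\ge0$. Then $c\le|p_n|-|\varphi(p_n)|\le|b_\tau|$ for large $n$. Pass to a subsequence along which the directions of $p_n$ and $\varphi(p_n)$ tend to unit vectors $u$ and $u'$. The inequality $g_\tau(p_n)\ge0$ gives $-\ip{b_\tau}{u'}\ge c$, and so $\ip e{u'}<0$. The inequality $|\varphi(p_n)-\varphi(p)|\le|p_n-p|$ gives
\begin{equation}\label{eq:tight}
\ip{\varphi(p)}{u'}-\ip pu\ge-|b_\tau|\qquad\text{for all }p.
\end{equation}
By compactness there are finitely many such pairs $(u_j,u'_j)$ for which the $u'_j$ lie in no closed halfplane through the origin. So $\sum\lambda_ju'_j=0$ with all $\lambda_j>0$. Adding the inequalities~\eqref{eq:tight} with these weights shows that $\sum\lambda_ju_j=0$, and then that each left side is also bounded above. Hence $\varphi$ is within bounded distance of a linear map $L$ with $L^{\sf T}u'_j=u_j$. Now $L^{\sf T}$ has norm at most one and preserves the lengths of two independent vectors, so $L$ is an isometry.
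\end{proof}

\section{Trees, tilings, and an obstruction at infinity}

A tree has no bounded faces, so Theorem~\ref{thm:odd} removes the finiteness assumption from Eppstein's realization theorem.

\begin{corollary}
Every locally finite plane tree whose internal vertices have even degree at least four is realized, with its leaves as rays, by a global flat folding.
\end{corollary}

The next corollary includes every regular hyperbolic tiling $\{p,q\}$ with $p\ge4$ and $q$ even.

\begin{corollary}
Every 3-connected pattern whose faces are all bounded and have at least four corners is realized by a global flat folding.
\end{corollary}

\begin{proof}
Each surrounded vertex uses at least two corners of $F$, and some corner is unused. So fewer than $\sum|f|/2\le\sum(|f|-2)$ vertices are surrounded.

Let $U_0$ be a single vertex, and let $U_n$ consist of the new vertices that share a face with $U_{n-1}$. In a 3-connected tiling with all degrees and face sizes at least four, the sets $U_n$ for $n\ge1$ induce concentric cycles (see~\cite{GW}). By induction, each vertex of $U_n$ has at most one neighbor in $U_{n-1}$. Indeed, each vertex of $U_{n-1}$ has an edge to $U_n$, so two such neighbors would cut off a region divided into triangles. Call a vertex \emph{anchored} if it has one such neighbor. Because degrees are even, each cycle has a positive even number of anchored vertices.

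List the cycles in turn. In each, list alternate anchored vertices, then the unanchored vertices in order along the arcs leading away from these, and then the other anchored vertices. Every vertex gets one or three earlier neighbors.
\end{proof}

\begin{theorem}
There is a pattern $G$ that no local flat folding realizes, although every finite part of $G$ occurs in a finite pattern that a global flat folding realizes.
\end{theorem}

\begin{proof}
Place $x,p_0,p_1,\dots$ along a line, with vertices $q_0,q_2,\dots$ above it and $q_1,q_3,\dots$ below it. Take the edges $xp_0$, $p_ip_{i+1}$, $p_iq_i$, $q_ip_{i+1}$, and $q_iq_{i+2}$, and add rays to make every degree four. Color the triangles $p_iq_ip_{i+1}$ black.

Suppose that $G$ is realized, and that the $i$th triangle has angles $\theta_i$ at $p_i$ and $\gamma_i$ at $q_i$. Kawasaki's theorem gives $\theta_{i+1}=\theta_i+\gamma_i$, so $\theta_0+\sum\gamma_i\le\pi$. An unbounded face occupies an angle at infinity equal to $\pi$ minus the total turning of its boundary, and these angles add to at most $2\pi$. The black faces above and below the strip together occupy $2\pi-\sum\gamma_i$. The two black faces at $x$ together occupy $\pi-\theta_0$. This is already at least $2\pi$, and leaves no room for the white wedge between two rays at $x$.

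For even $n$, form $G_n$ by keeping $x$ and the $p_i$ and $q_i$ with $i\le n$, adding a vertex $z$ adjacent to $p_n$ and $q_{n-1}$, and completing the degrees to four with rays. It has the odd ordering
\[
q_0,q_2,\dots,q_n,\quad p_0,p_2,\dots,p_n,\quad p_1,p_3,\dots,p_{n-1},\quad z,\quad q_{n-1},q_{n-3},\dots,q_1,\quad x.
\]
Any $k$ black triangles surround at most $k-1$ vertices. The bounded white faces are quadrilaterals and the triangle at $z$. A set of them surrounds neither $z$ nor its own vertex $p_i$ of least index, and counting corners gives the required inequality. So Theorem~\ref{thm:odd} applies to each $G_n$.
\end{proof}

\section{Conclusions}

We have determined the graphs of all flat foldings of the plane, and have shown that forbidding self-intersection does not change them. Several questions remain.
\begin{itemize}
\item Which patterns can be realized when each edge is prescribed to be a mountain or a valley?
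\item Our realizations use very small angles and rapidly growing lengths. Which infinite patterns can be realized with all angles bounded away from zero?
\item Which infinite patterns can be realized on a bounded open sheet, with creases accumulating at its boundary?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BLR} M. Basok, B. Laslier, M. Russkikh. T-embeddings as stationary measures on T-graphs. arXiv:2610.24180.
\bibitem{Bre} U. Brehm. Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$. J. Geom. 16 (1981).
\bibitem{CLR} D. Chelkak, B. Laslier, M. Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. arXiv:2001.11871.
\bibitem{CR} J. Cheriyan, J. H. Reif. Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity. Combinatorica 14 (1994).
\bibitem{Epp} D. Eppstein. Realization and connectivity of the graphs of origami flat foldings. arXiv:1808.06013.
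\bibitem{Gal} P. Galashin. Amplituhedra and origami, I: tree level. arXiv:2410.09574.
\bibitem{GW} S. J. Graves, M. E. Watkins. Growth of face-homogeneous tessellations. arXiv:1707.03443.
\bibitem{KLRR} R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh. Dimers and circle patterns. arXiv:1810.05616.
\bibitem{KS} R. Kenyon, S. Sheffield. Dimers, tilings and trees. J. Combin. Theory Ser. B 92 (2004).
\bibitem{KK} Z. Kir\'aly, S. Kisfaludi-Bak. Notes on dual-critical graphs. arXiv:1410.1653.
\bibitem{Whi} R. W. Whitty. Vertex-disjoint paths and edge-disjoint branchings in directed graphs. J. Graph Theory 11 (1987).
\end{thebibliography}

\appendix

\section{Twists}

A triangle with two rays at each vertex can be folded, but has no odd ordering. So the second alternative of Theorem~\ref{thm:main} is needed. We treat it here.

\subsection{Realization}

\begin{theorem}\label{thm:twist}
Every pattern with a twist is realized by a global flat folding.
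\end{theorem}

\begin{proof}
List the vertices as $v_1,v_2,\dots$ by nondecreasing $|y|$. Replace their heights by numbers $\pm H_n$ with the same signs that satisfy (H1). No edge changes direction, and there are no $C$-chains. By Lemma~\ref{lem:fold} it suffices to find strictly positive flows with bounded potentials.

Finitely many faces cross height zero. Let $S$ be a finite nonempty initial segment that contains their tips, and all the vertices of the bounded ones. From a vertex outside $S$, the walk of either color stops, or moves to an earlier vertex, or leaks to the last vertex of a face. The arcs used in the first two cases form a forest, which we extend to a spanning tree. By (H1), the expected number of leaks before the walk reaches $S$ or stops is at most one. So Lemma~\ref{lem:bounded} applies to the walks below if their expected numbers of visits to $S$ are finite.

For black, run the walk from a vertex of $S$ until it first returns there. Its visits to $S$ follow a finite irreducible Markov chain, and it uses every arc with positive probability. For white, start the walk at an unbounded face with a tip. Its visits to $S$ follow a finite absorbing chain. Add the resulting white flows, over all starting faces, with rapidly decreasing positive weights.
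\end{proof}

\subsection{Foldings close to an isometry}

From now on $d(p)=p-\varphi(p)$ is bounded, as we may assume after composing with an isometry. Let white be the color on which $\varphi$ preserves orientation, so that on a white face $w$ it has the form $\omega_wp+\text{const}$. Choose a unit complex number $\zeta\ne-1$ with $\zeta\omega_w\ne-1$ for all $w$, and put
\[
P(p)=p+\zeta\varphi(p)=(1+\zeta)p+O(1).
\]
The image of the pattern under $P$ is a T-graph. The map $P$ is proper, and it is surjective by Brouwer's theorem. It is a similarity on each white face and has rank one on each black face. The images of the white faces have disjoint interiors, since $P(p)=P(q)$ implies that $\varphi$ preserves $|p-q|$.

Let $y$ be a linear function of $P$ that is constant on no edge, and direct the edges upward. By Lemma~\ref{lem:vertex}, each vertex has one side of each color. By convexity, bounded faces have two tips and unbounded faces have at most one. The black sides are the black corners whose edges $P$ sends in opposite directions. So $\Gamma=\Gamma_{\rm black}$ does not depend on $y$.

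\begin{lemma}
$\Gamma$ is strongly connected.
\end{lemma}

\begin{proof}
The map $\omega\mapsto(1-\omega)/(1+\zeta\omega)$ takes the unit circle to a line through zero. Write its value at $\omega_w$ as $\kappa t_w$, with $\kappa$ fixed and $t_w$ real. Within the face $w$ we then have $\Delta d=\kappa t_w\,\Delta P$. In particular $t_w=0$ when $w$ is unbounded. Around a vertex, $\omega_w$ goes once monotonically around the circle. By the proof of Lemma~\ref{lem:vertex}, it passes $-1/\zeta$ at the black side. So, with a suitable sign for $\kappa$, the value of $t$ is larger on the left of each arc of $\Gamma$ than on its right.

If $\Gamma$ is not strongly connected, some set of nodes has a leaving arc but no entering arc. Either $t>0$ on the left of this arc or $t<0$ on its right; by symmetry assume the former. The white face on the left is bounded. The cycle of $\Gamma$ around it therefore contains another leaving arc, with that face on its right. Repeating this gives white faces with $0<t_1<t_2<\cdots$, and vertices $q_j$ such that $q_j$ and $q_{j+1}$ lie on the $j$th face. Now
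\[
P(q_{j+1})-P(q_j)=\frac{d(q_{j+1})-d(q_j)}{\kappa t_j}.
\]
Summation by parts shows that $P(q_j)$ is bounded. But the faces are distinct, so $q_j\to\infty$, a contradiction.
\end{proof}

An \emph{escape} is a simple directed path of $\Gamma$ that is infinite or ends at an unbounded face. We can escape from any vertex while increasing a generic linear function of $P$, by always going to a higher tip. So, for a finite vertex set $Z$, each vertex mapped outside the convex hull of $P(Z)$ has an escape avoiding $Z$. In particular,
\begin{equation}\label{eq:escape}
\text{all but finitely many vertices have an escape avoiding }Z.
\end{equation}
An infinite escape $R$ is \emph{spare} if, for every finite $Z$, there are escapes starting arbitrarily far along $R$ that avoid $Z$ and use no arc of $R$.

\begin{lemma}\label{lem:spare}
If there is a spare escape, then $G$ has an odd ordering.
\end{lemma}

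\begin{proof}
Let $R$ be spare and start at a vertex $o$. Reverse its arcs, and mark the corners whose arcs now leave a vertex. Each vertex but $o$ has one marked corner, and each face has as many unmarked corners as it had tips. We apply Lemma~\ref{lem:greedy} to the neighbor graph of the marked corners, with $S=\{o\}$. The resulting listing is odd by the remark after Lemma~\ref{lem:order}.

For (i), follow a path toward $o$ until it meets $R$, and then follow the reversed arcs. If (iii) failed, the marked corners of the offending set would lie in a finite set $F$ of bounded faces, and all but at most one of the vertices of $F$ would be marked in $F$. So $F$ would have at most $1+\sum(|f|-2)$ vertices. But it originally had $\sum(|f|-2)$ distinct side vertices, and also a highest and a lowest vertex. Every vertex has a way out, since otherwise the set it reaches without passing $o$ would violate (iii).

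For the rest of (ii), enlarge the given finite set to a finite $Z$ such that escapes avoiding $Z$ can be followed along face boundaries avoiding the given set and $o$. Choose a node $q$ of $R$, beyond all vertices of $Z$ on $R$, with an escape that avoids $Z$ and the arcs of $R$. By~\eqref{eq:escape}, all but finitely many vertices have an original escape avoiding both $Z$ and the vertices of $R$ up to the first one after $q$. If it is about to use an arc of $R$, follow the reversed arcs to $q$ instead, and escape from there.
\end{proof}

\begin{lemma}\label{lem:arms}
Suppose that no escape is spare. Then $G$ has finitely many rays, and there are finitely many sets of nodes, called \emph{arms}, with the following properties. With finitely many exceptions, each edge and each bounded face has all its vertices in one arm. The directions $P(v)/|P(v)|$ of the vertices in each arm converge.
\end{lemma}

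\begin{proof}
Fix a spanning tree $T$ of $\Gamma$ directed away from a root. Its out-degrees are at most two. By K\H{o}nig's lemma, any infinite set of nodes has a \emph{comb}: an infinite path of $T$, the spine, with infinitely many disjoint and possibly trivial branches to nodes of the set. If unbounded black faces had infinitely many side vertices in total, the spine of a comb for these vertices would be spare. Each such face has a side vertex, by strong connectivity. So there are finitely many rays, and $\Gamma$ is locally finite.

Let $R$ be an infinite path of $T$. It is not spare, so there are a finite vertex set $Z$ and a final part $R'$ of $R$, avoiding $Z$, such that every escape from $R'$ avoiding $Z$ uses an arc of $R$. We may include the other vertices of $R$ in $Z$. Let the arm $A$ consist of the nodes reachable from $R'$ without meeting $Z$. Every escape within $A$ uses infinitely many arcs of $R$. Otherwise we could join $R'$ to it and start after the last such arc.

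Finitely many arcs leave $A$, since they end in $Z$. Suppose that infinitely many enter it, and take a comb for their tails. Its distant part avoids $Z$ and leads to nodes outside $A$, so it avoids $A$. By~\eqref{eq:escape}, distant branches extend to escapes through $A$ that avoid any given finite set. The spine would then be spare. So only finitely many arcs join $A$ to the rest of $\Gamma$.

If the directions of the vertices of $A$ had two limit points, some generic linear function of $P$ would be unbounded both above and below on $A$. An ascending escape from a high vertex and a descending escape from a low vertex would then stay in $A$ and share no arc. Both use infinitely many arcs of $R$. So from arbitrarily far along the first we could follow $R$ to the second without using an arc of the first, and the first would be spare.

Each arm contains all descendants in $T$ of some node of its path $R$. By K\H{o}nig's lemma, finitely many arms cover all but finitely many nodes. The assertion about edges and faces follows because each arm is joined to its complement by finitely many arcs.
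\end{proof}

\begin{theorem}\label{thm:near}
If $G$ is realized by a local flat folding within bounded distance of an isometry, then it has an odd ordering or a twist.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spare} we may assume that Lemma~\ref{lem:arms} applies. Choose the linear function $y$ to be nonzero on the limiting directions of the arms, and add a constant to make it nonzero at the vertices. Then $y$ is a height function and finitely many edges change sign. It remains to check the condition on $\Gamma_{\rm white}$.

For a set $X$ of its nodes that contains no face without tips, let $W(h)$ be the total width at height $h$ of the images under $P$ of the faces in $X$. This function is finite, nonnegative, and piecewise linear. At a vertex, each white tip increases the slope of the width of its face, and the white side decreases it. These changes add to zero over all the white corners at the vertex, because $P$ collapses the black corners.

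Suppose that the set $X$ of nodes reaching a given face contains no unbounded face. Whenever $X$ contains the white side at a vertex, it contains all the white faces there, so $W$ is convex. Distant bounded faces lie in arbitrarily narrow cones around finitely many directions, so $W(h)=o(|h|)$. Hence $W$ is constant. Suppose instead that the set $X$ of nodes reachable from a given face contains no face without tips. Whenever $X$ contains a white face at a vertex, it contains the white side there. So $W$ is concave and nonnegative, and again it is constant.

In both cases the slope changes cancel at every vertex, so $X$ contains all or none of the white faces at each vertex. By connectivity it contains every white face. But $P$ is surjective, so the white faces have infinite total width at each height. This contradiction proves that $y$ is a twist.
\end{proof}

\end{document}
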